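\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage[centering, hmargin=1.1in, vmargin=1in]{geometry}
\newcommand{\define}[1]{{\bfseries\itshape #1}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{lemma}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\kk}{\Bbbk}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\initial}{in}

\begin{document}

\title[Multigraded Hilbert schemes of the plane]{A Short Proof that
  Multigraded Hilbert Schemes of the Plane are Smooth and Irreducible}
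\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Maclagan and Smith proved that every nonempty multigraded Hilbert
  scheme of $\ZZ[x,y]$ is smooth and irreducible.  We give a short
  proof that works for all gradings and all Hilbert functions.
  Smoothness comes from lifting a Hilbert--Burch matrix, and
  irreducibility from comparing two staircases at the last column
  where they differ.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

The Hilbert scheme of points in the plane is smooth and irreducible.
Haiman and Sturmfels conjectured in \cite[Example~1.3]{HS} that both
properties survive when one considers only ideals that are homogeneous
for some grading, even if these ideals have infinite colength.
Maclagan and Smith \cite{MS} confirmed the conjecture through a
detailed combinatorial study of tangent spaces.  This paper derives
their theorem without computing the dimension of any tangent space.

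Fix an abelian group $A$, a function $h \colon A \to \NN$, and a
grading of $S := \ZZ[x,y]$ given by two elements $\deg(x), \deg(y) \in
A$.  For a commutative ring $R$, a homogeneous ideal $I \subseteq
R[x,y]$ is \define{admissible} with Hilbert function $h$ if each
$R$-module $(R[x,y]/I)_a$ is locally free of rank $h(a)$.  By
\cite[Theorem~1.1]{HS}, these ideals are the $R$-valued points of a
quasiprojective $\ZZ$-scheme $\Hilb_S^h$.  We prove the following form
of \cite[Theorem~1.1]{MS}.

\begin{theorem}[Maclagan--Smith]
  \label{t:main}
  For every $A$-grading of $S = \ZZ[x,y]$ and every $h \colon A \to
  \NN$, the scheme $\Hilb_S^h$ is smooth over $\ZZ$.  Unless it is
  empty, it is irreducible, and so is its base change to any
  irreducible scheme.
\end{theorem}

\noindent
The group $A$ may have torsion, the modules $S_a$ may have infinite
rank, and $h$ may have infinite support.  The statement fails in three
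variables; see \cite[Example~1.4]{HS}.

For ideals of finite colength over an algebraically closed field,
earlier cases are due to Fogarty \cite{Fogarty} for $A = 0$, Iarrobino
\cite{Iarrobino} for the standard grading, and Evain \cite{Evain} for
$A = \ZZ$.  To our knowledge, \cite{MS} contains the only previous
proof of the full statement.  That proof factors the Hilbert functor
to reduce to finite colength, joins every monomial ideal to a
``lex-most'' ideal by rational curves, determines the tangent spaces
along these curves, and constructs a family of the right dimension
through the lex-most ideal.  We avoid all four constructions by
proving smoothness first.  There are three steps:
\begin{itemize}
\item[\textbf{(i)}] Admissible ideals lift along surjections of
  Artinian local rings, so $\Hilb_S^h$ is smooth.
\item[\textbf{(ii)}] Over a field, each component contains a monomial
  ideal at which every tangent vector sends monomials to combinations
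  of smaller monomials.
\item[\textbf{(iii)}] At most one such monomial ideal has Hilbert
  function $h$.
\end{itemize}
Besides the existence of $\Hilb_S^h$ and the description of its
tangent vectors in \cite{HS}, we use only textbook results: Schreyer's
theorem, Gr\"obner degeneration, the Hilbert--Burch theorem, and the
infinitesimal criterion for smoothness.  No result of \cite{MS} and no
special case of Theorem~\ref{t:main} is assumed.

Step (i), in \S\ref{s:smooth}, adapts a classical method.  Ellingsrud
\cite{Ellingsrud} and Schaps \cite{Schaps} deform Cohen--Macaulay
schemes of codimension two by lifting Hilbert--Burch matrices.
Ekedahl and Skjelnes \cite{ES} prove Fogarty's smoothness theorem over
a general base in this way, and Oszer \cite{Oszer} uses such matrices
to construct torus-stable families.  The point here is that the common
factor in the Hilbert--Burch theorem can be lifted along with the
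matrix, and both can be kept homogeneous.  Infinite colength therefore
needs no separate treatment.  The other familiar route to smoothness,
which regards $\Hilb_S^h$ as part of a fixed locus in the Hilbert
scheme of points (see \cite{Evain} and \cite[\S1]{MS}), requires
finite colength.

Step (ii), in \S\ref{s:descending}, takes the initial ideal of the
generic point of a component.  This is an elementary version of
passing to the fixed point of the open Bia{\l}ynicki-Birula cell
\cite{BB}.  The idea of proving connectedness through a unique
monomial ideal without positive tangent directions belongs to Evain
\cite{Evain} and is also central to \cite{MS}.  Both papers reach this
ideal through a sequence of explicit degenerations, controlled by a
partial order on staircases; the generic point reaches it at once.

Step (iii) occupies \S\ref{s:irreducible}, which ends with the proof
of Theorem~\ref{t:main}.  In finite colength, this step corresponds to
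the uniqueness of the lex-most ideal, proved in \cite[\S3]{MS} by
induction on the colength.  As in that proof, we take differences of
$h$ in the direction $\deg(y)$ and separate a case in which $\deg(y)$
is torsion.  However, we compare two staircases directly and need no
induction.  This comparison was suggested by the encoding of
staircases as Eulerian tours due to Loehr and Warrington \cite{LW}.
The extension to infinite colength costs one lemma on monomial ideals.

\subsection*{Conventions}
We abbreviate $\Hilb_S^h$ to $H$ and write $H_\kk$ for its base change
to a field $\kk$.  Monomials are compared in the lexicographic order
with $x > y$, and $\initial(I)$ is the initial ideal for this order.
The standard monomials of a monomial ideal are the monomials outside
it.  A graded free module has a finite homogeneous basis, and
homomorphisms of graded modules have degree $0 \in A$.

\section{Smoothness}
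\label{s:smooth}

This section shows that admissible ideals in two variables have no
obstructions to deformation.  For an $(n+1) \times n$ matrix $\varphi$
with rows numbered $0, \dotsc, n$, let $\Delta(\varphi)$ be the row
vector whose $i$th entry is $(-1)^i$ times the minor omitting row $i$;
when $n = 0$, its only entry is $1$.  Laplace expansion gives
$\Delta(\varphi) \, \varphi = 0$.  We need the following part of the
Hilbert--Burch theorem \cite[Theorem~3.2]{Syzygies}, which has no
hypothesis on codimension.

\begin{theorem}[Hilbert--Burch]
  \label{t:HB}
  If $Q$ is a Noetherian ring and $0 \to Q^n \xrightarrow{\varphi}
  Q^{n+1} \xrightarrow{\gamma} Q$ is exact, then $\gamma = f
  \Delta(\varphi)$ for some $f \in Q$.
\end{theorem}

The maximal ideal of an Artinian local ring is nilpotent, so
Nakayama's lemma holds for all of its modules, finitely generated or
not.  This is why graded pieces of infinite rank cause no trouble.

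\begin{lemma}
  \label{l:free}
  Let $R$ be an Artinian local ring with residue field $\kk$.  Every
  projective $R$-module is free.  If $\theta \colon F \to G$ is a map
  of free $R$-modules of arbitrary rank and $\theta \otimes_R \kk$ is
  injective, then $\theta$ is injective and has free cokernel.
\end{lemma}

\begin{proof}
  Let $G$ be projective, and take any family in $G$ that reduces to a
  basis of $G \otimes_R \kk$.  By Nakayama's lemma, it defines a
  surjection from a free module onto $G$.  This surjection splits, so
  its kernel vanishes after tensoring with $\kk$ and is therefore
  zero.  Thus, every such family is a basis of $G$.  For the second
  assertion, observe that the image under $\theta$ of a basis of $F$
  extends to such a family.
\end{proof}

\begin{lemma}
  \label{l:resolution}
  Let $R$ be an Artinian local ring.  Every nonzero admissible ideal
  $I \subseteq R[x,y]$ has a resolution $0 \to F_1 \to F_0 \to I \to
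  0$ by graded free $R[x,y]$-modules of ranks $n$ and $n+1$, for some
  $n \geq 0$.
\end{lemma}

\begin{proof}
  Suppose first that $R$ is a field.  The reduced Gr\"obner basis
  $g_0, \dotsc, g_n$ of $I$ is homogeneous.  Order it so that the
  initial terms $x^{p_i}y^{q_i}$ satisfy $p_0 > \dotsb > p_n$ and $q_0
  < \dotsb < q_n$.  For $i < j$, reducing the S-polynomial of $g_i$
  and $g_j$ to zero yields a homogeneous syzygy $\tau_{i,j}$.
  Schreyer's theorem \cite[Theorem~15.10]{Eisenbud} says that, for a
  suitable order, the $\tau_{i,j}$ form a Gr\"obner basis of the
  syzygy module with initial terms $y^{q_j-q_i} \mathbf{e}_i$.  Hence,
  the $n$ syzygies $\tau_{i,i+1}$ already form a Gr\"obner basis.
  They are linearly independent over $R[x,y]$ because their initial
  terms involve distinct basis vectors.

  In general, let $\kk$ be the residue field of $R$.  Since $R[x,y]/I$
  is free over $R$, the ideal $I$ is a direct summand of the
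  $R$-module $R[x,y]$.  Thus, $I$ is projective over $R$, and
  $\overline{I} := I \otimes_R \kk$ is a nonzero admissible ideal in
  $\kk[x,y]$.  Take a resolution $0 \to \overline{F}_1 \to
  \overline{F}_0 \to \overline{I} \to 0$ as above.  Lifting
  homogeneous generators gives a map $F_0 \to I$, which is surjective
  by Nakayama's lemma.  It splits over $R$, so its kernel $E$
  satisfies $E \otimes_R \kk \cong \overline{F}_1$.  Lifting again
  gives a surjection $F_1 \to E$, and the composite $F_1 \to F_0$ is
  injective by Lemma~\ref{l:free}.
\end{proof}

\begin{theorem}
  \label{t:smooth}
  The scheme $H$ is smooth over $\ZZ$.
\end{theorem}

\begin{proof}
  Since $H$ has finite type over $\ZZ$, it suffices by
  \cite[Proposition~17.14.2]{EGA} to show that $H(R') \to H(R)$ is
  surjective for every surjection $R' \to R$ of Artinian local rings.
  Let $\kk$ be their common residue field and let $I \in H(R)$.  The
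  zero ideal lifts to the zero ideal, so assume that $I \neq 0$.
  Lemma~\ref{l:resolution} provides an exact sequence
  \begin{equation}
    \label{eq:resolution}
    0 \to F_1 \xrightarrow{\;\varphi\;} F_0 \xrightarrow{\;\gamma\;}
    R[x,y] \to R[x,y]/I \to 0 \, ,
  \end{equation}
  and Theorem~\ref{t:HB} gives $\gamma = f \Delta(\varphi)$.  Let
  $a_0, \dotsc, a_n$ and $b_1, \dotsc, b_n$ be the degrees of the
  basis vectors of $F_0$ and $F_1$, and set $d := \sum_i a_i - \sum_j
  b_j$.  The $i$th entries of $\gamma$ and $\Delta(\varphi)$ are
  homogeneous of degrees $a_i$ and $a_i - d$, so we may replace $f$ by
  its component of degree $d$.

  Lift $f$ and the entries of $\varphi$ to homogeneous polynomials of
  the same degrees in $R'[x,y]$.  Calling the lifts $f'$ and
  $\varphi'$, we obtain a complex of graded free $R'[x,y]$-modules
  \[
  0 \to F_1' \xrightarrow{\;\varphi'\;} F_0'
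  \xrightarrow{\;f' \Delta(\varphi')\;} R'[x,y] \, .
  \]
  The image $I'$ of the last map is a homogeneous ideal lifting $I$.
  This complex becomes exact after tensoring over $R'$ with $\kk$,
  because every term of \eqref{eq:resolution} is free over $R$.
  Applied to $\varphi'$, Lemma~\ref{l:free} shows that
  $\operatorname{coker}(\varphi')$ is free over $R'$.  Applied to the
  induced map $\operatorname{coker}(\varphi') \to R'[x,y]$, it shows
  that $R'[x,y]/I'$ is free over $R'$.  Each summand $(R'[x,y]/I')_a$
  is therefore free, and tensoring with $\kk$ shows that its rank is
  $h(a)$.  Thus, $I' \in H(R')$.
\end{proof}

\section{Descending Ideals}
\label{s:descending}

Fix a field $\kk$ and set $P := \kk[x,y]$.  We now use smoothness to
find a special monomial ideal on each component of $H_\kk$.

Let $M \in H(\kk)$ be a monomial ideal.  By
\cite[Proposition~1.6]{HS}, the tangent vectors to $H_\kk$ at $M$
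correspond to the homomorphisms $\psi \colon M \to P/M$ of graded
$P$-modules.  Explicitly, with $\varepsilon^2 = 0$, the map $\psi$
corresponds to the ideal
\[
M_\psi := \{ u + \varepsilon v : u \in M, \; v \in P, \; v + M =
\psi(u) \} \in H(\kk[\varepsilon]) \, .
\]
We call $M$ \define{descending} if, for every such $\psi$ and every
monomial $m \in M$, the element $\psi(m)$ is a linear combination of
standard monomials smaller than $m$.

We first recall the usual Gr\"obner degeneration.

\begin{lemma}
  \label{l:degeneration}
  For a field $K$ and an ideal $I \in H(K)$, there is a $K$-morphism
  $\AA^1_K \to H_K$ sending $1$ to $I$ and $0$ to $\initial(I)$.
\end{lemma}

\begin{proof}
  Homogenizing $I$ with respect to suitable integer weights gives an
  ideal $\widetilde{I} \subseteq K[z][x,y]$ whose quotient is free
  over $K[z]$ and which specializes to $I$ at $z = 1$ and to
  $\initial(I)$ at $z = 0$; see \cite[Proposition~15.16 and
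  Theorem~15.17]{Eisenbud}.  This ideal is $A$-homogeneous with
  $\deg(z) = 0$.  The graded pieces of the quotient are then free over
  $K[z]$, and setting $z = 1$ shows that their ranks are given by $h$.
\end{proof}

\begin{proposition}
  \label{p:exists}
  Every connected component of $H_\kk$ contains a descending monomial
  ideal.
\end{proposition}

\begin{proof}
  By Theorem~\ref{t:smooth}, a connected component $Z$ is integral.
  Let $K$ be its function field, let $I \subseteq K[x,y]$ be the ideal
  given by its generic point, and let $M \subseteq P$ be generated by
  the monomials in $\initial(I)$.  The composite $\AA^1_K \to H_K \to
  H_\kk$ from Lemma~\ref{l:degeneration} has connected image, so $M$
  is a point of $Z$.  Let $\OO \subseteq K$ be the local ring of $Z$
  at $M$.  The universal ideal $J \subseteq \OO[x,y]$ specializes to
  $M$ over $\kk$ and generates $I$ over $K$.

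  Fix a monomial $m \in M$.  By Nakayama's lemma, applied in each
  degree, the standard monomials $s$ of $M$ span $\OO[x,y]/J$.  Hence,
  $J$ contains a polynomial $m - \sum_s c_s s$ with $c_s \in \OO$.
  This polynomial lies in $I$, so its largest monomial belongs to $M$
  and must be $m$.  In other words, $c_s = 0$ whenever $s > m$.

  For any tangent vector $\psi$ at $M$, the ideal $M_\psi$ is obtained
  from $J$ through a homomorphism $\OO \to \kk[\varepsilon]$.  It
  therefore contains a polynomial $m - \sum_{s < m} (c_s' +
  \varepsilon c_s'') s$ with $c_s', c_s'' \in \kk$.  The definition of
  $M_\psi$ forces $c_s' = 0$ for all $s$, and then $\psi(m) = -
  \sum_{s < m} c_s'' s$.
\end{proof}

\begin{remark}
  In the terminology of \cite[\S3]{MS}, a positive significant arrow
  gives a tangent vector that increases a monomial.  A descending
  ideal of finite colength is thus the lex-most ideal of that paper.
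  We do not use this identification.
\end{remark}

\section{Irreducibility}
\label{s:irreducible}

It remains to see that $H(\kk)$ contains at most one descending ideal.
Two kinds of tangent vectors suffice: one changes the common factor of
a monomial ideal, and the other is restricted from a complete
intersection containing it.

Write $t^a$ for the element of the group ring $\ZZ[A]$ corresponding
to $a \in A$, and set $X := t^{\deg(x)}$ and $Y := t^{\deg(y)}$.  The
possibly infinite formal sums $\sum_{a \in A} n_a t^a$ with $n_a \in
\ZZ$ form a $\ZZ[A]$-module containing $\ZZ[A]$.  For a set $E$ of
monomials with finitely many members in each degree, put $[E] :=
\sum_{m \in E} t^{\deg(m)}$.  For a nonzero monomial ideal $M
\subseteq P$, let $\gcd(M)$ be the greatest common divisor of its
monomials.  If $f = \gcd(M)$, then the ideal $f^{-1}M$ contains a
power of $x$ and a power of $y$, so $\langle f \rangle / M$ has finite
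dimension.

\begin{lemma}
  \label{l:gcd}
  If $M, N \in H(\kk)$ are nonzero descending monomial ideals, then
  $\gcd(M) = \gcd(N)$.
\end{lemma}

\begin{proof}
  Set $f := \gcd(M) = x^py^q$ and $g := \gcd(N)$.  We first show that
  $h$ determines $\deg(f)$.  The standard monomials of $M$ are
  partitioned into the vertical rays $\{x^iy^j : j \geq 0\}$ for $0
  \leq i < p$, the horizontal rays $\{x^iy^j : i \geq p\}$ for $0 \leq
  j < q$, and a finite set $E$ of multiples of $f$.  Multiplying the
  formal sum of a vertical ray by $1-Y$, or that of a horizontal ray
  by $1-X$, leaves only its first term.  Hence,
  \begin{align*}
    (1-X)(1-Y) \sum_{a \in A} h(a) t^a
    &= (1 - X^p) + X^p (1 - Y^q) + (1-X)(1-Y)[E] \\
    &= 1 - t^{\deg(f)} + (1-X)(1-Y)[E] \, .
  \end{align*}
  This element lies in $\ZZ[A]$.  The additive map $\ZZ[A] \to A$
  given by $t^a \mapsto a$ kills each $(1-X)(1-Y)t^a$, so it sends the
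  displayed element to $-\deg(f)$.  The same computation applies to
  $N$, and therefore $\deg(f) = \deg(g)$.

  Suppose that $f \neq g$; by symmetry, assume that $f < g$.
  Multiplication by $g/f$ defines a graded homomorphism $M \to P$ that
  sends each monomial to a larger one.  Since $M$ is descending, the
  induced map $M \to P/M$ is zero.  Thus, $(g/f) M \subseteq M$, and
  taking greatest common divisors shows that $f$ divides $g$.  We now
  have $N \subseteq \langle g \rangle \subsetneq \langle f \rangle$,
  so $\langle f \rangle / N$ has infinite dimension.  This is
  impossible, because it has the same Hilbert function as the
  finite-dimensional module $\langle f \rangle / M$.
\end{proof}

\begin{proposition}
  \label{p:unique}
  There is at most one descending monomial ideal in $H(\kk)$.
\end{proposition}

\begin{proof}
  Suppose that $M, N \in H(\kk)$ are distinct and descending.  Having
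  the same Hilbert function, neither contains the other, so both are
  nonzero.  By Lemma~\ref{l:gcd}, they have the same greatest common
  divisor $x^py^q$.  For $i \geq p$, consider the column heights
  \[
  \mu_i := \min \{ j : x^iy^j \in M \} \qquad \text{and} \qquad
  \nu_i := \min \{ j : x^iy^j \in N \} \, .
  \]
  Both sequences are weakly decreasing and eventually equal to $q$.
  Let $r$ be the largest index at which they differ.  By symmetry, we
  may assume that $\nu_r < \mu_r$, so that $\mu_{r+1} = \nu_{r+1} \leq
  \nu_r < \mu_r$.  We claim that
  \begin{equation}
    \label{eq:match}
    X^i Y^{\mu_i} = X^r Y^j \qquad \text{for some $i$ and $j$ with
      $p \leq i < r$ and $\nu_r \leq j < \mu_r$.}
  \end{equation}

  The ideals $M$ and $N$ have the same standard monomials outside the
  columns $p, \dotsc, r$, so the equality of their Hilbert functions
  gives
  \begin{equation}
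    \label{eq:columns}
    \sum_{i=p}^{r} \; \sum_{0 \leq j < \mu_i} X^i Y^j =
    \sum_{i=p}^{r} \; \sum_{0 \leq j < \nu_i} X^i Y^j \, .
  \end{equation}
  Multiplying by $1-Y$, we get $\sum_{i=p}^r X^i Y^{\mu_i} =
  \sum_{i=p}^r X^i Y^{\nu_i}$.  Hence, $X^r Y^{\nu_r} = X^i Y^{\mu_i}$
  for some $i$ with $p \leq i \leq r$.  If $i < r$, then
  \eqref{eq:match} holds with $j = \nu_r$.  Otherwise $Y^{\mu_r -
    \nu_r} = 1$, so $C := \{ X^r Y^j : \nu_r \leq j < \mu_r \}$ is an
  entire coset of the group generated by $Y$.  Counting the terms of
  \eqref{eq:columns} that lie in $C$ shows that $\sum \mu_i = \sum
  \nu_i$, where both sums run over the indices $p \leq i \leq r$ with
  $X^i \in C$.  The index $r$ is one of these, and it cannot be the
  only one because $\mu_r \neq \nu_r$.  Any other such index $i$ has
  $X^i Y^{\mu_i} \in C$, which proves \eqref{eq:match}.

  Choose $i$ and $j$ as in \eqref{eq:match}.  The ideal $M$ is
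  contained in $\langle x^{i+1}, y^{\mu_i} \rangle$, whose syzygies
  are generated by the Koszul relation.  Since $j \geq \mu_{r+1}$, we
  have $x^{i+1} \cdot x^{r-i}y^j \in M$.  The assignment
  \[
  x^{i+1} \mapsto 0 \, , \qquad y^{\mu_i} \mapsto x^{r-i} y^j
  \]
  therefore defines a $P$-linear map $\langle x^{i+1}, y^{\mu_i}
  \rangle \to P/M$, which has degree $0$ by \eqref{eq:match}.  Its
  restriction to $M$ sends $x^iy^{\mu_i}$ to $x^ry^j$.  The latter
  monomial is standard because $j < \mu_r$, and it is larger than the
  former because $r > i$.  This contradicts the assumption that $M$ is
  descending.
\end{proof}

\begin{example}
  Both cases in the proof of \eqref{eq:match} occur among the examples
  in \cite[\S3]{MS}.  For the first, let $A = \ZZ/3\ZZ$ with $\deg(x) =
  \deg(y) = 1$, and take $M = \langle x^5, xy, y^2 \rangle$ and $N =
  \langle x^2, xy, y^5 \rangle$.  Here $(r,i,j) = (4,3,0)$, and the
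  resulting tangent vector sends $x^3y$ to $x^4$.  For the second, let
  $A = 0$, so that $Y = 1$, and take $M = \langle x^2, xy, y^2
  \rangle$ and $N = \langle x, y^3 \rangle$.  Here $(r,i,j) =
  (1,0,0)$, and the tangent vector sends $y^2$ to $x$.
  \hfill $\diamond$
\end{example}

The three steps now combine to give the theorem.

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Smoothness is Theorem~\ref{t:smooth}.  Suppose that $H$ is nonempty.
  By Lemma~\ref{l:degeneration}, some monomial ideal over some field
  has Hilbert function $h$.  The same monomials define a point of
  $H_\kk$ for every field $\kk$.  Propositions~\ref{p:exists}
  and~\ref{p:unique} then show that $H_\kk$ has exactly one connected
  component.  Being smooth, $H_\kk$ is irreducible.

  Finally, let $B$ be an irreducible scheme.  The projection $H \times
  B \to B$ is smooth, hence open, and its fibres are irreducible.  Any
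  two nonempty open subsets of $H \times B$ both meet the generic
  fibre, so they meet each other.  Thus, $H \times B$ is irreducible,
  and the case $B = \operatorname{Spec}(\ZZ)$ gives the irreducibility
  of $H$.
\end{proof}

\begin{thebibliography}{EGA}
\raggedright

\bibitem[BB]{BB} A.~Bia{\l}ynicki-Birula, \emph{Some theorems on
    actions of algebraic groups}, Ann. of Math. (2) \textbf{98}
  (1973), 480--497.

\bibitem[Ei1]{Eisenbud} D.~Eisenbud, \emph{Commutative algebra with a
    view toward algebraic geometry}, Graduate Texts in Mathematics
  150, Springer, 1995.

\bibitem[Ei2]{Syzygies} D.~Eisenbud, \emph{The geometry of syzygies},
  Graduate Texts in Mathematics 229, Springer, 2005.

\bibitem[ES]{ES} T.~Ekedahl and R.~Skjelnes, \emph{Recovering the good
    component of the Hilbert scheme}, Ann. of Math. (2) \textbf{179}
  (2014), 805--841; arXiv:math/0405073.

\bibitem[El]{Ellingsrud} G.~Ellingsrud, \emph{Sur le sch\'ema de
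    Hilbert des vari\'et\'es de codimension $2$ dans $\mathbf{P}^e$
    \`a c\^one de Cohen--Macaulay}, Ann. Sci. \'Ecole Norm. Sup. (4)
  \textbf{8} (1975), 423--431.

\bibitem[Ev]{Evain} L.~Evain, \emph{Irreducible components of the
    equivariant punctual Hilbert schemes}, Adv. Math. \textbf{185}
  (2004), 328--346; arXiv:math/0106218.

\bibitem[F]{Fogarty} J.~Fogarty, \emph{Algebraic families on an
    algebraic surface}, Amer. J. Math. \textbf{90} (1968), 511--521.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de
    g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Inst. Hautes
  \'Etudes Sci. Publ. Math. \textbf{32} (1967).

\bibitem[HS]{HS} M.~Haiman and B.~Sturmfels, \emph{Multigraded Hilbert
    schemes}, J. Algebraic Geom. \textbf{13} (2004), 725--769;
  arXiv:math/0201271.

\bibitem[I]{Iarrobino} A.~Iarrobino, \emph{Punctual Hilbert schemes},
  Mem. Amer. Math. Soc. \textbf{10} (1977), no.~188.

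\bibitem[LW]{LW} N.~A. Loehr and G.~S. Warrington, \emph{A continuous
    family of partition statistics equidistributed with length},
  J. Combin. Theory Ser. A \textbf{116} (2009), 379--403.

\bibitem[MS]{MS} D.~Maclagan and G.~G. Smith, \emph{Smooth and
    irreducible multigraded Hilbert schemes}, Adv. Math. \textbf{223}
  (2010), 1608--1631; arXiv:0811.3594.

\bibitem[O]{Oszer} P.~Oszer, \emph{Hilbert--Burch matrices and
    explicit torus-stable families of finite subschemes of $\AA^2$},
  arXiv:2407.07993.

\bibitem[S]{Schaps} M.~Schaps, \emph{Deformations of Cohen--Macaulay
    schemes of codimension $2$ and non-singular deformations of space
    curves}, Amer. J. Math. \textbf{99} (1977), 669--685.

\end{thebibliography}

\end{document}
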